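\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}

\title{Hamiltonian Prisms over Vertex-Transitive Graphs\\
of Large Degree or Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Lov\'asz's question on Hamilton cycles in connected
vertex-transitive graphs in the case of prisms, that is, Cartesian products
$G\cart K_2$. This case is also a relaxation of the question itself, since
$G\cart K_2$ is Hamiltonian whenever $G$ has a Hamilton path.

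The general tools for finding Hamilton cycles need density, expansion or
large toughness, and a vertex-transitive graph need not have any of these.

We prove that the prism over a connected vertex-transitive graph $G$ is
Hamiltonian whenever the degree or the girth of $G$ is at least an absolute
constant. The proof partitions $G$ into long paths, contracts them, and packs
seven spanning trees in the contracted graph under the constraint that no
vertex of $G$ is used twice. A parity argument turns this packing into a
spanning even cactus. As a consequence, every connected vertex-transitive
graph of sufficiently large constant degree that is a nontrivial Cartesian
product is Hamiltonian.
\end{abstract}

\section{Introduction}

Much work has gone into understanding how far symmetry forces a graph to be
Hamiltonian. The central question, asked by Lov\'asz~\cite{lovasz} in 1969, is
whether every finite connected vertex-transitive graph has a Hamilton path.
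Only four such graphs on at least three vertices are known to lack a Hamilton
cycle (see~\cite{km}). All graphs in this paper are finite, and they are
simple unless they arise by contraction.

A standard way to measure how close a graph $G$ is to being Hamiltonian uses
its \emph{prism} $G\cart K_2$. This graph consists of two copies of $G$,
together with a \emph{vertical} edge between the two copies of each vertex.
For graphs with at least two vertices one has
\[
\text{Hamilton path}\ \Rightarrow\ \text{Hamiltonian prism}\ \Rightarrow\
\text{$2$-walk}\ \Rightarrow\ \text{$3$-tree}.
\]
Here a \emph{$2$-walk} is a spanning closed walk that visits each vertex at
most twice, and a \emph{$3$-tree} is a spanning tree of maximum degree at most
three. None of these implications can be reversed (see Kaiser et
al.~\cite{kaiser}). Every connected vertex-transitive graph has the last two
properties. Indeed, deleting a nonempty vertex set $S$ from such a graph
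leaves at most $|S|$ components, which gives a $3$-tree by a theorem of
Win~\cite{win} and a $2$-walk by a theorem of Hasanvand~\cite{has-walks}.

We are interested in the next step of this hierarchy: does every connected
vertex-transitive graph with at least two vertices have a Hamiltonian prism?
As the prism is again vertex-transitive, this is both a consequence of a
positive answer to Lov\'asz's question and a special case of its version for
cycles. It is also the only hard case among Cartesian products, because
products of two larger factors yield to an elementary argument
(Lemma~\ref{lem:product}).

The known general approaches meet two obstacles. First, they need hypotheses
that symmetry does not supply. Christofides, Hladk\'y and
M\'ath\'e~\cite{chm} require degree linear in the number of vertices, and
Dragani\'c et al.~\cite{expanders} require strong expansion. The recently
announced proof of Chv\'atal's conjecture~\cite{chvatal-proof} requires large
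toughness, whereas vertex-transitive graphs of any degree can have toughness
one. Second, a Hamilton cycle of the prism has to satisfy parity conditions
that are absent for $2$-walks. These conditions matter: for $3$-connected
planar graphs the hierarchy breaks at exactly this step~\cite{spacapan}.

In this paper we overcome both obstacles for all vertex-transitive graphs
whose degree or girth exceeds a constant.

\paragraph{Our results.}

An \emph{even cactus} is a connected graph of maximum degree at most three in
which every block is an edge or an even cycle, and every vertex lies in at
most two blocks. The prism over an even cactus is
Hamiltonian~\cite{cada,ess}. We show the following.

\begin{theorem}\label{thm:main}
Let $G$ be a connected vertex-transitive graph with at least two vertices. If
$G$ has degree at least $10^{14}$ or girth at least $5000$, then $G$ has a
spanning even cactus. In particular, $G\cart K_2$ is Hamiltonian.
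\end{theorem}

\begin{corollary}\label{cor:product}
Every connected vertex-transitive graph of degree greater than $10^{14}$ that
is the Cartesian product of two graphs with at least two vertices each is
Hamiltonian.
\end{corollary}

The thresholds do not depend on the number of vertices, and $G$ need not be a
Cayley graph. To our knowledge, no constant bound on the degree or on the
girth was previously known to force a Hamiltonian prism in all connected
vertex-transitive graphs. We have not optimized the constants. We do not
answer the question in full: our proof does not cover graphs whose degree and
girth are both below the thresholds.

The proof first partitions $V(G)$ into long paths. It then joins these paths
by a matching that makes the contracted graph $7$-edge-connected. This is a
degree-constrained spanning tree problem. At each contracted node, the
incident edges are grouped by their endpoint in $G$, and at most one edge may
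be chosen from each group. We cannot afford any violation of these
constraints, so we need to show that they leave slack.

This is where symmetry enters. Although $G$ may have toughness one, it is
hard to separate into \emph{large} parts. We show this by averaging a sparse
connected subgraph over the automorphism group. An alternating-tree argument
for matroids then converts the slack into an exact solution.

Finally, we spend the surplus connectivity on parity. Half of it makes the
structure bipartite. The rest lets us choose the joining edges so that all
their ends lie on disjoint cycles, which are then automatically even.

\paragraph{Related work.}

Paulraja~\cite{paulraja} proved that every $3$-connected cubic graph has a
Hamiltonian prism, which covers vertex-transitive graphs of degree three.
\v{C}ada et al.~\cite{cada} gave a proof through even cacti. Hamiltonian
prisms have also been found for particular vertex-transitive families, such
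as the middle-levels graphs~\cite{middle}. A different relaxation of
Lov\'asz's question asks for long cycles. Its study goes back to
Babai~\cite{babai}, whose argument, like ours, averages over automorphisms.

Several of our ingredients have earlier sources. Joining the components of a
factor by a matching is an idea of Ellingham and Zha~\cite{ez}, and packings
of spanning trees under degree bounds were studied by
Hasanvand~\cite{has-trees}. Lemma~\ref{lem:matching} is a Hall-type criterion
in the spirit of Aharoni and Berger~\cite{ab}, and we prove it by Haxell's
alternating-tree method~\cite{haxell}. Building paths from random layers with
the Local Lemma follows work on linear arboricity~\cite{alon,as}. The parity
step combines two classical facts: a maximum cut retains half of the
edge-connectivity (see Thomassen~\cite{thomassen}), and two edge-disjoint
spanning trees give a spanning Eulerian subgraph (Jaeger~\cite{jaeger}).

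\paragraph{Organization.}

Section~\ref{sec:construction} describes the construction and shows that its
output is an even cactus. Section~\ref{sec:analysis} proves that the paths and
the matching it needs exist, and derives Corollary~\ref{cor:product}.

\section{The construction}\label{sec:construction}

Let $G=(V,E)$ be a connected vertex-transitive graph of degree $d$, and let
$n=|V|$. If $d\leq 2$, then $G$ has a Hamilton path, which is a spanning even
cactus. We therefore assume $d\geq 3$.

A \emph{path partition} is a family $\cP$ of vertex-disjoint paths of $G$ that
together cover $V$. We write $G/\cP$ for the multigraph with edge set $E$
obtained by identifying the vertices of each path. Its vertices are called
\emph{nodes}, and an edge with both ends on the same path becomes a loop. We
look for a set $N\subseteq E$ with the following property.

\begin{property}\label{prop:links}
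\leavevmode
\begin{enumerate}
\item[(i)] $N$ is a matching of $G$.
\item[(ii)] $N$ is the union of seven edge-disjoint spanning trees of $G/\cP$.
\end{enumerate}
\end{property}

The construction is given in the box below. It uses the parameter $\ell=400$
if $d\geq 10^{14}$, and $\ell=5000$ otherwise.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Construction of a Spanning Even Cactus}
\begin{enumerate}
\item Choose a path partition $\cP$ in which every path has at least $\ell$
vertices.
\item Choose a set $N\subseteq E$ that satisfies Property~\ref{prop:links}.
\item Color each path of $\cP$ properly with two colors, in such a way that
the set $N'\subseteq N$ of edges with differently colored ends is as large as
possible.
\item Choose a set $L\subseteq N'$ that forms a connected spanning subgraph
of $G/\cP$ in which every node has even degree.
\item For each $P\in\cP$, let $v_1,\dots,v_{2s}$ be the ends of edges of $L$
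on $P$, in their order along $P$. Mark the subpaths from $v_{2i-1}$ to
$v_{2i}$ for $i=1,\dots,s$. Let $\cC$ be the family of cycles formed by $L$
and the marked subpaths.
\item Let $H$ be the union of $L$ and the paths of $\cP$. Contract the cycles
of $\cC$ in $H$ and take a spanning tree. Return the edges of this tree
together with the edges of the cycles.
\end{enumerate}
\end{minipage}}
\end{center}

Steps 1 and 2 are justified in Section~\ref{sec:analysis}. The other steps
use no symmetry, and we verify them now.

\begin{lemma}\label{lem:cactus}
If $\cP$ and $N$ are as in steps 1 and 2, then steps 3 to 6 can be carried
out, and they return a spanning even cactus of $G$.
\end{lemma}

\begin{proof}
If $\cP$ consists of a single path, then $N=\emptyset$ and this path is
returned. So assume $|\cP|\geq 2$.

Consider a cut of $G/\cP$. By Property~\ref{prop:links}(ii), it contains at
least seven edges of $N$. Suppose we exchange the two colors on every path on
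one side of the cut. Then each edge of $N$ in the cut either enters or leaves
$N'$, and all other edges keep their status. By the maximality of $N'$, at
least half of the edges of $N$ in the cut belong to $N'$. Hence $N'$ forms a
$4$-edge-connected spanning subgraph of $G/\cP$.

By the theorem of Nash-Williams and Tutte (see~\cite{schrijver}), a
$4$-edge-connected multigraph has two edge-disjoint spanning trees. Let
$T_1,T_2\subseteq N'$ be such trees. An even number of nodes have odd degree
in $T_1$, so $T_2$ contains a set $J$ whose nodes of odd degree are exactly
these. Then $L=T_1\cup J$ is as required in step 4.

Since $L$ is a matching of $G$, its ends on each path are distinct, and their
number is even. In the union of $L$ and the marked subpaths, every end of an
edge of $L$ meets that edge and exactly one marked edge. Every other vertex
meets zero or two marked edges. So this union is indeed a family $\cC$ of
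vertex-disjoint cycles. The coloring from step 3 is proper on $H$, and hence
all these cycles are even.

The graph $H$ is spanning and connected, and it has maximum degree at most
three. Every vertex of degree three in $H$ is an end of an edge of $L$, and so
lies on a cycle of $\cC$. The returned graph is a connected spanning subgraph
of $H$ whose blocks are single edges and the cycles of $\cC$. A vertex of
degree at most two lies in at most two blocks. So does a vertex of degree
three, because two of its edges belong to the same cycle.
\end{proof}

For completeness we recall why an even cactus has a Hamiltonian
prism~\cite{cada,ess}. The prism over an edge or an even cycle has a Hamilton
cycle through all vertical edges. Take such a cycle for each block. A
cutvertex lies in exactly two blocks, and their two cycles share its vertical
edge. Deleting this edge from both merges them. Since the blocks are arranged
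in a tree, doing so at every cutvertex leaves a single Hamilton cycle.

\section{Analysis of the construction}\label{sec:analysis}

We use two standard facts about a connected vertex-transitive graph of degree
$d$: it is $d$-edge-connected, and it has a perfect matching if its order is
even (see~\cite{gr}). If $d\geq2$, it also has a $2$-factor. For even $d$ this
is Petersen's theorem, and for odd $d$ we first delete a perfect matching.

This settles step 1 when the girth is at least $5000$, since we can delete one
edge from each cycle of a $2$-factor. For large degree, step 1 needs only
regularity.

\begin{lemma}\label{lem:paths}
Every $d$-regular graph with $d\geq 10^{14}$ has a path partition in which
every path has at least $\ell=400$ vertices.
\end{lemma}

\begin{proof}
We split the vertices at random into classes
$V_1,U_2,X_2,\dots,U_\ell,X_\ell$ with the weights
\[
w(V_1)=2\ell-1,\qquad w(U_i)=2\ell+i-4,\qquad w(X_i)=2 .
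\]
Put $V_i=U_i\cup X_i$ for $i\geq2$ and $X=X_2\cup\dots\cup X_\ell$, and extend
$w$ additively. Then $w(V_i)=2\ell+i-2$ for all $i$, and
\begin{equation}\label{eq:weights}
w(U_{i+1})<w(V_i)<w(V_{i+1})\quad\text{for } 1\leq i<\ell,
\qquad w(X)<w(V_1).
\end{equation}
The total weight is $W=(5\ell^2-3\ell)/2<4\cdot10^5$. Each vertex
independently chooses a class with probability proportional to its weight.

Let $\mathcal{A}$ consist of the $2\ell$ sets
$V_1,\dots,V_\ell,U_2,\dots,U_\ell,X$. Call a vertex $v$ \emph{bad} if, for
some $A\in\mathcal{A}$, the number of neighbors of $v$ in $A$ differs from
$d\,w(A)/W$ by at least $d/(2W)$. By Hoeffding's inequality, $v$ is bad with
probability at most $p=4\ell\exp(-d/(2W^2))$. This event is determined by the
choices of the neighbors of $v$, so it is mutually independent of all but at
most $d(d-1)$ of the other such events. For $d\geq10^{14}$ we have
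\[
e\,p\,d^2\leq 4350\,d^2\exp\bigl(-d/(3.2\cdot10^{11})\bigr)<1 .
\]
By the Lov\'asz Local Lemma (see~\cite{as}), there is an outcome with no bad
vertex. We fix such an outcome.

Let $A,B\in\mathcal{A}$ be disjoint with $w(A)<w(B)$, and put
$\theta=d\,(w(A)+\frac12)/W$. As the weights are integers, every vertex has
fewer than $\theta$ neighbors in $A$ and more than $\theta$ neighbors in $B$.
Counting edges shows that every $A'\subseteq A$ has at least $|A'|$ neighbors
in $B$. By Hall's theorem, $A$ can be matched into $B$.

By~\eqref{eq:weights}, the bipartite graph between $V_i$ and $V_{i+1}$ thus
has a matching that covers $V_i$ and a matching that covers $U_{i+1}$. By the
Mendelsohn--Dulmage theorem (see~\cite{schrijver}), it has a single matching
that covers both sets. Together, these $\ell-1$ matchings define a path
partition, possibly with one-vertex paths. Each path runs through consecutive
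layers, ends in $V_\ell$, and starts in $V_1$ or in $X$. Every vertex of $V_1$
starts a path with exactly $\ell$ vertices.

Finally, $X$ can be matched into $V_1$. For each path that starts at a vertex
$x\in X$, we add the matching edge at $x$. This joins these paths end to end
to distinct paths with $\ell$ vertices, and gives the desired partition.
\end{proof}

We now turn to step 2. The main point is that many vertices are needed to
separate $G$ into large parts. For an integer $\rho\geq1$, let $\beta(\rho)$ be
the number of vertices within distance $\rho$ of a given vertex. An edge
\emph{crosses} a partition of $V$ if its ends lie in different parts.

\begin{lemma}\label{lem:averaging}
Let $\rho\geq1$ and $\ell\geq2$ be integers, and let $\Pi$ be a partition of
$V$ into $m\geq2$ parts, each of size at least $\ell$. If $C\subseteq V$
contains an end of every edge that crosses $\Pi$, then
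\[
m-1\leq\left(\frac{4(2\rho+1)}{\beta(\rho)}+\frac{16\rho}{\ell}\right)|C| .
\]
\end{lemma}

\begin{proof}
We first build a set $Z\subseteq V$ and a connected subgraph $F_0$ containing
it. Both start as the same single vertex. As long as some vertex has distance
more than $2\rho$ from $Z$, there is a vertex at distance exactly $2\rho+1$,
because $G$ is connected. We add a shortest path from this vertex to $Z$ to
$F_0$, and then add the vertex to $Z$. At the end, every vertex is within
distance $2\rho$ of $Z$. The balls of radius $\rho$ around the vertices of $Z$
are disjoint, so $F_0$ has at most $(2\rho+1)n/\beta(\rho)$ edges.

Let $Y$ contain each vertex independently with probability $2/\ell$. Let $F$
arise from $F_0$ by adding a shortest path from each vertex of $Y$ to $Z$.
Then $F$ is connected and contains $Y$, and
\[
\E\,|E(F)|\leq\left(\frac{2\rho+1}{\beta(\rho)}+\frac{4\rho}{\ell}\right)n .
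\]
Let $\sigma$ be a uniformly random automorphism of $G$, independent of $Y$,
and let $\xi$ be the number of edges of $\sigma(F)$ that cross $\Pi$. We
estimate $\E\,\xi$ in two ways.

By transitivity, $\sigma^{-1}(v)$ is uniformly distributed for each fixed
vertex $v$. Since every crossing edge has an end in $C$,
\begin{equation}\label{eq:upper}
\E\,\xi\leq\sum_{v\in C}\E\deg_{\sigma(F)}(v)
=\frac{2\,\E\,|E(F)|}{n}\,|C|
\leq\left(\frac{2(2\rho+1)}{\beta(\rho)}+\frac{8\rho}{\ell}\right)|C| .
\end{equation}

On the other hand, $\sigma(F)$ is connected, so $\xi+1$ is at least the number
of parts that meet $\sigma(Y)$. The set $\sigma(Y)$ has the same distribution
as $Y$. It therefore misses a given part with probability at most
$(1-2/\ell)^\ell\leq e^{-2}<\frac14$. Using $m\geq2$, we obtain
\[
\E\,\xi\geq\tfrac34m-1\geq\tfrac12(m-1).
\]
Together with~\eqref{eq:upper}, this proves the lemma.
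\end{proof}

If $d\geq10^{14}$, we take $\rho=1$. Then $\beta(1)=d+1$ and $\ell=400$, so the
factor in Lemma~\ref{lem:averaging} is $12/(d+1)+1/25<1/21$. In the other
case the girth is at least $5000$, and we take $\rho=12$. Then
$\beta(12)\geq1+3(2^{12}-1)>12000$ and $\ell=5000$, so the factor is at most
$100/12000+192/5000<1/21$. This gives the following bound.

\begin{corollary}\label{cor:cover}
Let $G$ be as in Theorem~\ref{thm:main} with $d\geq 3$, and let $\ell$ be as in
the construction. Let $\Pi$ be a partition of $V$ into $m$ parts of size at
least $\ell$. Then every set that contains an end of each edge crossing $\Pi$
has at least $21(m-1)$ vertices.
\end{corollary}

The next lemma turns this slack into a solution that respects the degree
constraints exactly. It holds for any matroid on the edges of any simple
graph. We write $r$ for the rank function and $\cl$ for the closure operator.

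\begin{lemma}\label{lem:matching}
Let $M$ be a matroid on the edge set of a graph $G=(V,E)$. Suppose that
\begin{equation}\label{eq:hall}
r\bigl(E(G-S)\bigr)\geq r(E)-\tfrac13|S|\qquad\text{for all }S\subseteq V .
\end{equation}
Then some basis of $M$ is a matching of $G$.
\end{lemma}

\begin{proof}
Suppose not. Consider tuples $(I;e_1,\dots,e_k)$ with $k\geq0$, where $I$ is an
independent matching of maximum size and $e_1,\dots,e_k\in E$. By assumption,
$|I|<r(E)$. Let $Y_j$ be the set of edges of $I$ that share an end with $e_j$,
and let $Y_{<j}=Y_1\cup\dots\cup Y_{j-1}$. Call the tuple \emph{admissible} if
the following hold for $j=1,\dots,k$:
\begin{enumerate}
\item[(a)] $e_j$ shares no end with $e_1,\dots,e_{j-1}$ or with an edge of
$Y_{<j}$;
\item[(b)] $e_j\notin\cl(I\setminus Y_{<j})$;
\item[(c)] $Y_j\neq\emptyset$ if $j<k$.
\end{enumerate}
In an admissible tuple, the sets $Y_j$ are pairwise disjoint by (a), and each
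has at most two elements. There are finitely many admissible tuples, and every
tuple with $k=0$ is admissible. Choose one whose \emph{signature}
$(|Y_1|,\dots,|Y_k|,3)$ is lexicographically smallest. We distinguish two
cases.

\emph{Case (i): $k=0$ or $Y_k\neq\emptyset$.} Let $Y=Y_1\cup\dots\cup Y_k$, and
let $S$ be the set of ends of the edges in $Y\cup\{e_1,\dots,e_k\}$. The edges
of $Y_j\cup\{e_j\}$ have at most $2|Y_j|+1\leq3|Y_j|$ ends, so $|S|\leq3|Y|$.
By~\eqref{eq:hall},
\[
r\bigl(E(G-S)\bigr)\geq r(E)-|Y|>|I|-|Y|=r(I\setminus Y).
\]
Hence $G-S$ has an edge $e_{k+1}\notin\cl(I\setminus Y)$. Appending it gives an
admissible tuple. Its signature is smaller because $|Y_{k+1}|\leq2$, a
contradiction.

\emph{Case (ii): $k\geq1$ and $Y_k=\emptyset$.} Then $I\cup\{e_k\}$ is a
matching larger than $I$, so it contains a circuit $D$, and $e_k\in D$. By
(b), $D$ meets $Y_{<k}$. Let $j<k$ be the smallest index with
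$D\cap Y_j\neq\emptyset$, and pick $y\in D\cap Y_j$. Then
$I'=(I\setminus\{y\})\cup\{e_k\}$ is again an independent matching of maximum
size.

Consider the tuple $(I';e_1,\dots,e_j)$. Since $e_k$ shares no end with
$e_1,\dots,e_j$, the sets $Y_1,\dots,Y_{j-1}$ are unchanged, while $Y_j$
loses $y$. For each $i\leq j$, the circuit $D$ avoids $Y_{<i}$, and therefore
$\cl(I'\setminus Y_{<i})=\cl(I\setminus Y_{<i})$. So this tuple is admissible
and has a smaller signature, again a contradiction.
\end{proof}

We apply this to the matroid that describes packings of spanning trees in the
contracted graph.

\begin{lemma}\label{lem:links}
Let $G$ be as in Theorem~\ref{thm:main} with $d\geq 3$, and let $\cP$ be as in
step 1. Then some set $N\subseteq E$ satisfies Property~\ref{prop:links}.
\end{lemma}

\begin{proof}
Let $q=|\cP|$, and let $M$ be the union of seven copies of the graphic matroid
of $G/\cP$. Its independent sets are the unions of seven forests. By the
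matroid union theorem (see~\cite{schrijver}), the rank of a set
$A\subseteq E$ is
\[
r(A)=\min_{\Pi}\ \bigl(|A\cap\delta(\Pi)|+7(q-|\Pi|)\bigr).
\]
Here $\Pi$ ranges over the partitions of $V$ whose parts are unions of paths of
$\cP$, and $\delta(\Pi)$ is the set of edges crossing $\Pi$.

Fix $S\subseteq V$ and such a partition $\Pi$, and let
$a=|E(G-S)\cap\delta(\Pi)|$. Adding one end of each of these $a$ edges to $S$
gives a set that contains an end of every edge of $\delta(\Pi)$. All parts of
$\Pi$ have size at least $\ell$, so Corollary~\ref{cor:cover} yields
$|S|+a\geq21(|\Pi|-1)$. In particular,
$a\geq\frac13a\geq7(|\Pi|-1)-\frac13|S|$. Taking the minimum over $\Pi$, we get
\[
r\bigl(E(G-S)\bigr)\geq7(q-1)-\tfrac13|S| .
\]
For $S=\emptyset$ this shows that $r(E)=7(q-1)$. So the bases of $M$ are the
unions of seven edge-disjoint spanning trees of $G/\cP$,
and~\eqref{eq:hall} holds. By Lemma~\ref{lem:matching}, one of these bases is
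a matching.
\end{proof}

Thus steps 1 and 2 can be carried out, and Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:cactus}.

It remains to prove Corollary~\ref{cor:product}. The factors of a connected
vertex-transitive Cartesian product are connected and vertex-transitive
(see~\cite{hik}). If one factor is $K_2$, then the other has degree at least
$10^{14}$, and Theorem~\ref{thm:main} applies. Otherwise no assumption on the
degree is needed. The following lemma is a routine extension of a construction
of Batagelj and Pisanski~\cite{bp}.

\begin{lemma}\label{lem:product}
If $G_1$ and $G_2$ are connected vertex-transitive graphs with at least three
vertices each, then $G_1\cart G_2$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $n_1\leq n_2$ be the orders of $G_1$ and $G_2$. Take a $2$-factor of $G_1$,
with $s\leq n_1/3$ cycles, and a set $J$ of $s-1$ edges of $G_1$ that connects
these cycles.

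The edge-connectivity of $G_2$ equals its degree, so deleting a nonempty vertex
set $S$ leaves at most $|S|$ components. By Win's theorem~\cite{win}, a
connected graph with this property has a spanning tree $T$ of maximum degree at
most three. Since $T$ is $3$-edge-colorable, it has a matching with at least
$(n_2-1)/3\geq s-1$ edges. Assign distinct edges $t(f)$ of this matching to the
edges $f\in J$.

For each cycle $A$ of the $2$-factor, we choose a proper edge coloring
$\varphi_A\colon E(T)\to E(A)$ with the following restriction: if $f\in J$ has
an end $u$ on $A$, then $\varphi_A(t(f))$ is one of the two edges of $A$ at $u$.
Such a coloring can be found greedily. Root $T$ at a leaf and process the
vertices from the root downwards. Each vertex has at most two edges to
children, and at most one of them is restricted. We color the restricted edge
first, avoiding the color of the edge to the parent. The other edge can then
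be colored because $|E(A)|\geq3$.

Now start with the cycles $A\times\{h\}$, for all $A$ and all $h\in V(G_2)$.
For each $A$ and each edge $hh'$ of $T$, with $\varphi_A(hh')=ab$, replace the
edges $(a,h)(b,h)$ and $(a,h')(b,h')$ by $(a,h)(a,h')$ and $(b,h)(b,h')$. No
edge is removed twice because $\varphi_A$ is proper, and each replacement
merges two cycles because $T$ is a tree. This leaves one cycle on each set
$V(A)\times V(G_2)$.

For $f=uv\in J$ with $t(f)=hh'$, the restriction on the colorings ensures that
the edges $(u,h)(u,h')$ and $(v,h)(v,h')$ are now present. Replace them by
$(u,h)(v,h)$ and $(u,h')(v,h')$. Again no edge is removed twice, because the
edges $t(f)$ are distinct. These $s-1$ replacements merge the $s$ cycles into a
Hamilton cycle.
\end{proof}

\end{document}
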